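\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\height}{{\mathrm h}}

\title{Binary power sums at roots of unity:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bilu and Luca bounded the order of a root of unity at which a non-zero polynomial $c_1(x)f_1(x)^n+c_2(x)f_2(x)^n$ can vanish, for $c_i,f_i\in\Q[x]$ outside one explicit family. Their bound does not depend on~$n$. We give a short proof of their theorem, with a smaller bound, using the congruence $F(x^p,y^p)\equiv F(x,y)^p \bmod p$ for a single prime~$p$.

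\medskip
2020 \emph{Mathematics Subject Classification}: Primary 11D61; Secondary 11R18.

\emph{Key words and phrases}: polynomial power sums, roots of unity, Frobenius congruence.
\end{abstract}

{\scriptsize\tableofcontents}

\section{Introduction}

Fix four non-zero polynomials $c_1,c_2,f_1,f_2\in\Q[x]$, and put
$$
u_n(x)=c_1(x)f_1(x)^n+c_2(x)f_2(x)^n\qquad(n=1,2,\ldots).
$$
Let $\mathcal Z$ be the set of roots of unity that occur as a zero of at least one non-zero polynomial~$u_n$. This set can be infinite.

\begin{example}
\label{ex}
Suppose that
\begin{equation}
\label{eexc}
c_2/c_1=\delta x^a,\quad f_2/f_1=\eps x^b,\quad\text{where } \delta,\eps\in\{\pm1\},\ a,b\in\Z,\ b\ne0.
\end{equation}
Then $u_n=c_1f_1^n(1+\delta\eps^nx^{a+bn})$. If $N=|a+bn|$ is positive, this polynomial is non-zero and vanishes at a root of unity of order~$N$ or~$2N$. Since $N\to\infty$ with~$n$, the set~$\mathcal Z$ is infinite.
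\end{example}

Bilu and Luca \cite[Theorem~1.2]{BL21} showed that there are no other examples.

\begin{theorem}
\label{tfin}
The set~$\mathcal Z$ is infinite if and only if $c_1,c_2,f_1,f_2$ are as in~\eqref{eexc}.
\end{theorem}

As they point out, this also follows from the work of Bombieri, Masser and Zannier~\cite{BMZ99} and Maurin~\cite{Ma08} on unlikely intersections; see Ostafe and Shparlinski~\cite{OS22} for related statements. The main result of~\cite{BL21} is an explicit bound for the orders of the elements of~$\mathcal Z$.

The bound involves the height $\height(g_1,g_2)$ of a pair of non-zero polynomials in $\Q[x]$. To define it, multiply both polynomials by the same rational number so that their coefficients, taken together, become integers with greatest common divisor~$1$. Then $\height(g_1,g_2)$ is the logarithm of the largest absolute value of these integers. We prove the following.

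\begin{theorem}
\label{tmain}
Assume that $c_1,c_2,f_1,f_2$ are not as in~\eqref{eexc}. Let~$D$ be the largest of their degrees, and let $X=\max\{3,\height(c_1,c_2),\height(f_1,f_2)\}$. Then the order~$m$ of any $\zeta\in\mathcal Z$ satisfies
\begin{equation}
\label{emain}
m\le 384\,D^{9/2}e^{3X}\le e^{4D(X+D)}.
\end{equation}
\end{theorem}

Under the same hypotheses, \cite[Theorem~1.3]{BL21} gives $m\le e^{100D(X+D)}$. Bilu and Luca suggested that~$100$ could be lowered to about~$4$, and~\eqref{emain} confirms this. Their proof uses three different arguments, depending on the roots of $f_1f_2$. The first needs an explicit form of Schinzel's Primitive Divisor Theorem~\cite{Sc74}, which they derive from Baker's theory and Voutier's height bound~\cite{Vo96}. The second counts primitive roots of unity in short arcs, and the third uses Mann's theorem~\cite{Ma65} on vanishing sums.

Another possible approach is through the lower bound of Amoroso and Dvornicich~\cite{AD00} for the height in abelian fields, which bounds~$n$ whenever $f_1(\zeta)/f_2(\zeta)$ is non-zero and not a root of unity, and $c_1(\zeta)\ne0$; compare the work of Ostafe, Sha, Shparlinski and Zannier \cite[Section~1.4 and Lemma~2.1]{OSSZ19}. That would be the natural way to improve the dependence on~$X$, which is not our aim here.

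Our proof uses none of these results. Apart from the basic properties of algebraic integers, it needs only the irreducibility of the cyclotomic polynomials and Bertrand's postulate: for every real $t\ge1$ there is a prime~$p$ with $t<p\le2t$.

The device of turning a Frobenius congruence into an equality by a size estimate is well known from the work of Dobrowolski~\cite{Do78,Do79}. Schmidt~\cite{Sc96} and Bombieri and Zannier~\cite{BZ95} used it for points of small height on subvarieties of tori; see also \cite[Section~4.2]{BG06}. Proposition~\ref{pkey} below adapts their argument to a curve $y=g_1(x)/g_2(x)$. What we add is the observation that this one step yields the whole theorem, and that identity~\eqref{eprog} can take the place of the theory of heights.

We write~$\ph$ for Euler's function. The \emph{length} of a polynomial is the sum of the absolute values of its coefficients. A \emph{signed monomial} is a rational function $\pm x^b$ with $b\in\Z$, the value $b=0$ being allowed.

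Section~\ref{sfrob} contains Proposition~\ref{pkey} and its proof. Theorems~\ref{tfin} and~\ref{tmain} are deduced from it in Section~\ref{sproof}.

\section{The Frobenius congruence}
\label{sfrob}

The \emph{house} $\|\gamma\|$ of an algebraic number~$\gamma$ is the largest absolute value of its conjugates over~$\Q$. Clearly
$$
\|\beta+\gamma\|\le\|\beta\|+\|\gamma\|,\qquad \|\beta\gamma\|\le\|\beta\|\,\|\gamma\|,\qquad \|\gamma^n\|=\|\gamma\|^n\quad(n\ge1).
$$
In particular, if $g\in\Z[x]$ has length at most~$L$, then its value at any root of unity is an algebraic integer of house at most~$L$. An algebraic integer of house less than~$1$ is zero, because its norm is a rational integer of absolute value less than~$1$.

\begin{proposition}
\label{pkey}
Let $g_1,g_2\in\Z[x]$ be non-zero polynomials of degree at most~$D$ and length at most~$L$, such that $g_1/g_2$ is not a signed monomial. Let $p>2L^2$ be a prime and~$\zeta$ a root of unity of order~$m$. Suppose that
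$$
Ag_1(\zeta)^n+Bg_2(\zeta)^n=0
$$
for some integer $n\ge p$ and some non-zero algebraic integers $A,B$ of house at most~$L$. Then $\ph(m)\le2pD$.
\end{proposition}

The prime~$p$ is allowed to divide~$m$, and $g_1,g_2$ need not be coprime. The proof requires one lemma.

\begin{lemma}
\label{lmon}
Let~$p$ be a prime. A non-zero $g\in\Q(x)$ with $g(x^p)=g(x)^p$ is a signed monomial.
\end{lemma}

\begin{proof}
Expand~$g$ at~$0$ as $\kappa x^bh(x)$, where $\kappa\in\Q^\times$, $b\in\Z$ and $h\in1+x\Q[[x]]$. Comparing the lowest terms gives $\kappa=\kappa^p$, so that $\kappa=\pm1$ and $h(x^p)=h(x)^p$. If $h\ne1$, write $h=1+\lambda x^k+\cdots$ with $k\ge1$ and $\lambda\ne0$. The coefficient of~$x^k$ is~$0$ in $h(x^p)$ and $p\lambda$ in $h(x)^p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pkey}]
Recall that~$\zeta$ has degree $\ph(m)$ over~$\Q$. If $g_2(\zeta)=0$, then $\ph(m)\le D$. Otherwise put $\alpha=g_1(\zeta)/g_2(\zeta)$. Since $\alpha^n=-B/A$, we have
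\begin{equation}
\label{eprog}
(A\alpha^k)^n=A^{n-k}(-B)^k\qquad(0\le k\le n).
\end{equation}
The right-hand side is an algebraic integer of house at most~$L^n$. As $p\le n$, it follows that
\begin{equation}
\label{esmall}
A,\ A\alpha,\ \ldots,\ A\alpha^p\ \text{ are algebraic integers of house at most } L.
\end{equation}

The polynomial $F(x,y)=g_2(x)y-g_1(x)$ vanishes at $(\zeta,\alpha)$. By the Frobenius congruence,
$$
F(x^p,y^p)-F(x,y)^p=p\,G(x,y),\qquad G\in\Z[x,y],\quad\deg_yG\le p.
$$
The number $\gamma=A\,G(\zeta,\alpha)$ is a $\Z[\zeta]$-linear combination of the numbers in~\eqref{esmall}, so it is an algebraic integer. On the other hand,
\begin{equation}
\label{egamma}
p\gamma=A\,F(\zeta^p,\alpha^p)=g_2(\zeta^p)\cdot A\alpha^p-g_1(\zeta^p)\cdot A,
\end{equation}
and~\eqref{esmall} gives $\|\gamma\|\le2L^2/p<1$. Hence $\gamma=0$.

Multiplying~\eqref{egamma} by $g_2(\zeta)^p/A$, we see that~$\zeta$ is a root of
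$$
g_2(x^p)g_1(x)^p-g_1(x^p)g_2(x)^p\in\Z[x].
$$
This polynomial has degree at most $2pD$, and it is non-zero by Lemma~\ref{lmon} applied to $g_1/g_2$. Therefore $\ph(m)\le2pD$.
\end{proof}

\section{Proof of Theorems~\ref{tfin} and~\ref{tmain}}
\label{sproof}

There are only finitely many roots of unity of bounded order, so Theorem~\ref{tfin} follows from Example~\ref{ex} and Theorem~\ref{tmain}. To prove the latter, assume that~\eqref{eexc} does not hold, let $\zeta\in\mathcal Z$ have order~$m$, and fix~$n$ such that $u_n\ne0$ and $u_n(\zeta)=0$. Then $u_n$ is not constant, so $D\ge1$.

\subsection{Reductions}

Scaling either of the pairs $(c_1,c_2)$, $(f_1,f_2)$ by a non-zero rational number changes neither $D$ and~$X$ nor the zeros of~$u_n$. We may therefore suppose that all four polynomials have integer coefficients of absolute value at most~$e^X$. Their lengths are then at most $L:=2De^X$. Choose a prime~$p$ with $2L^2<p\le4L^2$. We claim that
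\begin{equation}
\label{eclaim}
\ph(m)\le2pD.
\end{equation}
If one of $c_1,c_2,f_1,f_2$ vanishes at~$\zeta$, then $\ph(m)\le D$. If $n<p$, then $\ph(m)\le\deg u_n\le(n+1)D\le pD$. So in proving~\eqref{eclaim} we may assume that none of the four polynomials vanishes at~$\zeta$, and that $n\ge p$.

\subsection{The quotient $f_1/f_2$ is not a signed monomial}

Proposition~\ref{pkey} with $g_i=f_i$, $A=c_1(\zeta)$ and $B=c_2(\zeta)$ gives~\eqref{eclaim}.

\subsection{The quotient $f_1/f_2$ is a signed monomial}

Write $f_2/f_1=\eps x^b$ with $\eps=\pm1$. Then $c_1(\zeta)=-\eps^n\zeta^{bn}c_2(\zeta)$, whence
$$
c_1(\zeta)^{2mp}-c_2(\zeta)^{2mp}=0.
$$
If $c_1/c_2$ is not a signed monomial, then~\eqref{eclaim} follows from Proposition~\ref{pkey} with $g_i=c_i$, $A=1$, $B=-1$ and the exponent $2mp$.

If $c_1/c_2$ is a signed monomial, then $b=0$, because~\eqref{eexc} is excluded. Thus $u_n=(c_1+\eps^nc_2)f_1^n$, and~$\zeta$ is a root of the non-zero polynomial $c_1+\eps^nc_2$. Hence $\ph(m)\le D$, which completes the proof of~\eqref{eclaim}.

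\subsection{The estimate for $m$}

By~\eqref{eclaim} we have $\ph(m)\le8L^2D=32D^3e^{2X}$. Further, with~$q$ running over the prime divisors of~$m$,
$$
\frac{m^2}{\ph(m)^3}=\frac1m\prod_{q\mid m}\frac{q^3}{(q-1)^3}\le\prod_{q\mid m}\frac{q^2}{(q-1)^3}\le4\cdot\frac98=\frac92,
$$
because $q^2<(q-1)^3$ for $q\ge5$. Therefore
$$
m\le(9/2)^{1/2}\bigl(32D^3e^{2X}\bigr)^{3/2}=384\,D^{9/2}e^{3X}.
$$
Finally, $\log384<6<X+4$ and $\frac92\log D\le\frac92(D-1)\le4(D^2-1)$. So the logarithm of the last bound is at most $4X+4D^2\le4D(X+D)$. This proves~\eqref{emain}. \qed

\end{document}
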